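\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Minimax Rate for Smooth Two-Sample Testing under Central Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim (2026) showed that the minimax $L_1$ separation radius for two-sample testing of H\"older densities under central differential privacy is a maximum of four terms. We give a short, self-contained proof of this theorem in its full generality. One grid serves for both bounds, and the three privacy terms are treated together. The upper bound uses a statistic whose mean is a sum of integrals of squares, which we bound from below using the third moment of a random walk. The lower bound uses one hypercube of alternatives. Replacing the observations one at a time reduces the privacy terms to the total variation distance between adjacent vertices of this hypercube. The proof needs no characteristic functions, permutation analysis, coupling constructions or transport inequalities.
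\end{abstract}

\section{Introduction}

A two-sample test decides whether two groups of observations share a distribution. When the observations describe individuals, the decision itself can leak information about them. Central differential privacy \citep{DMNS06} limits this leakage by requiring that no single record have much influence on the law of the decision.

\citet{Kim26} determined what this requirement costs when the densities are smooth. The answer has four regimes, and the original lower bound has a separate argument for each. This paper gives a simpler proof of the same theorem, in which a single signal function accounts for all three privacy regimes in both the upper and the lower bound.

\subsection{Problem Setup and Rate Preview}

We have independent samples of sizes $N_X$ and $N_Y$ from $s$-smooth densities $f$ and $g$ on $[0,1]^d$, and we put $N:=N_X\wedge N_Y$. An $\varepsilon$-differentially private test must tell $f=g$ from $\|f-g\|_1\ge r$. For $N\varepsilon\ge1$, the smallest feasible $r$ has the order of
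\begin{equation}\label{eq:R}
R:=N^{-2s/(4s+d)}\vee(N\sqrt\varepsilon)^{-2s/(2s+d)}\vee(N^{3/2}\varepsilon)^{-2s/(4s+d)}\vee(N\varepsilon)^{-1}.
\end{equation}
On a grid of $k$ cells, define the signal function
\begin{equation}\label{eq:S}
S(\tau):=\min\left\{N\tau,\ \frac{N^2\tau^2}{k},\ \frac{N^{3/2}\tau^2}{\sqrt k}\right\}.
\end{equation}
We show that a statistic of sensitivity two has mean at least of order $S(\tau)$ when the cell probabilities are $\tau$ apart. We also show that a random perturbation of amplitude $\tau$ raises the rejection probability of any private test by at most $\varepsilon S(\tau)$. The three privacy terms in \eqref{eq:R} come from solving $\varepsilon S(\tau)=1$ with $k=\tau^{-d/s}$.

\subsection{Contributions}

The rate is due to \citet{Kim26}. Our contribution is the proof, which has two main simplifications.

\begin{itemize}
\item We use a different statistic for the upper bound. Its mean in each cell is bounded below by a reflection argument and an explicit third moment (Lemma~\ref{lem:walk}), and one application of the Cauchy--Schwarz inequality sums the cells. This replaces the phase and modulus estimates for binomial characteristic functions in the original proof. Chebyshev's inequality then controls both errors.

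\item We obtain all three privacy lower bounds from one telescoping sum (Proposition~\ref{prop:mixture}). The original proof uses three families of alternatives, a coupling lemma for private tests, a latent-sign representation, a Bernoulli-mixture coupling imported from \citet{ASZ18}, and a transport inequality. We need one family and none of the other tools.
\end{itemize}

The only statistical results that we quote are the three textbook facts in Lemma~\ref{lem:tools}.

\subsection{Related Work}

\noindent\textbf{Classical nonprivate smooth testing.}
The first term of \eqref{eq:R}, the hypercube of bumps and its second-moment analysis go back to \citet{Ingster87}. \citet{APS18} analyze binned multivariate tests through local polynomial approximation. Lemma~\ref{lem:bin} follows their idea and the $L_1$ version in \citet{Kim26}; it is shorter because our grid divides evenly into blocks.

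\medskip\noindent\textbf{Discrete and private closeness testing.}
\citet{ASZ18} found the corresponding four-term rate for discrete identity testing. \citet{Zhang21} settled private closeness testing by privatizing the split statistic of \citet{DGKPP21}, whose mean \citet{CS22} analyzed by Fourier methods. \citet{Kim26} extends that analysis, adds a variance bound for bounded histograms, and calibrates the statistic by the private permutation method of \citet{KS26}. Our variance bound adapts Kim's Efron--Stein argument.

Our statistic is a Lipschitz substitute for the sum of products of split count differences used, for example, by \citet{LCS22}. Its mean is nonnegative by the inequality $\E|U+U'|\ge\E|U-U'|$ for i.i.d.\ variables \citep{BLRS94}. The integral identity that we use for the gap in this inequality is known; see \citet[Section~1]{LST13}.

\medskip\noindent\textbf{Lower bounds for private tests.}
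\citet{ASZ18} bound the power of private tests through couplings with small expected Hamming distance. \citet{Kim26} also uses a transport inequality based on the Kullback--Leibler divergence, and \citet{Hung26} applies the inequality of \citet{Marton86} to private regression testing. Our telescoping sum is a hybrid argument, and can be read as the dual form of Marton's sequential coupling. Record-by-record arguments also occur in pan-private testing \citep{AJM20,CU21}. We bound each increment by comparing adjacent vertices, as in the lemma of \citet{Assouad83}. Doing so retains all three entries of \eqref{eq:S}, whereas Kim's Kullback--Leibler bound gives only the third.

\subsection{Organization of the Paper}

Section~\ref{sec:model} defines the problem, and Section~\ref{sec:main} states the theorem and fixes the grid. Sections~\ref{sec:ub} and~\ref{sec:lb} give the upper and lower bounds, and Section~\ref{sec:disc} comments on their scope. Complete proofs are in the appendices.

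\paragraph{Notation.}
We write $\Omega:=[0,1]^d$ and use $\vee$ and $\wedge$ for maximum and minimum. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $(d,s,L,\gamma,\beta)$. For densities $u,v$, let $\TV(u,v):=\frac12\|u-v\|_1$ and $H(u,v):=\|\sqrt u-\sqrt v\|_2$. The $i$-fold product density is $u^{\otimes i}$.

\section{Model and Minimax Formulation}\label{sec:model}

Fix $d\ge1$, $s>0$, $L>1$, and $\gamma,\beta\in(0,1)$ with $\gamma+\beta<1$. Put $q:=\lceil s\rceil-1$. The ball $\cH_s^d(L)$ consists of the functions $h$ on $\Omega$ such that $\|\partial^\alpha h\|_\infty\le L$ for $|\alpha|\le q$ and
\[
|\partial^\alpha h(x)-\partial^\alpha h(y)|\le L\|x-y\|_2^{s-q}\qquad\text{for }|\alpha|=q,\quad x,y\in\Omega.
\]
Let $\cD_s^d(L)$ be the set of probability densities in this ball. The data are independent observations $X_1,\dots,X_{N_X}$ with density $f$ and $Y_1,\dots,Y_{N_Y}$ with density $g$, where $f,g\in\cD_s^d(L)$.

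A randomized test is $\varepsilon$-differentially private ($\varepsilon$-DP) if replacing any one record of either sample multiplies the probability of each decision by at most $e^\varepsilon$. Call $r>0$ \emph{feasible} if some $\varepsilon$-DP test rejects with probability at most $\gamma$ whenever $f=g$, and with probability at least $1-\beta$ whenever $\|f-g\|_1\ge r$. The minimax separation radius $r^*(N_X,N_Y,\varepsilon)$ is the infimum of the feasible $r$. Every $r>2$ is feasible, since the alternative is then empty.

\section{Main Results}\label{sec:main}

\begin{theorem}[Minimax separation radius; {\citealp[Theorem~1]{Kim26}}]\label{thm:main}
For all $N_X,N_Y\ge1$ and $\varepsilon>0$ with $N\varepsilon\ge1$,
\[
r^*(N_X,N_Y,\varepsilon)\asymp R,
\]
where $N=N_X\wedge N_Y$ and $R$ is given by \eqref{eq:R}.
\end{theorem}

This is the conjunction of Theorems~\ref{thm:ub} and~\ref{thm:lb} below. From now on we assume $N\varepsilon\ge1$ and set
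\[
m:=\lceil R^{-1/s}\rceil,\qquad \kappa:=(q+1)m,\qquad k:=\kappa^d.
\]
Partition $\Omega$ into cubic \emph{cells} $C_1,\dots,C_k$ of side $1/\kappa$, and let $S$ be the function \eqref{eq:S} for this $k$. The exponents in \eqref{eq:R} enter the proof only through the next lemma.

\begin{lemma}[Balance at the critical scale]\label{lem:balance}
We have $R\le1$, $m^{-s}\le R$, $\kappa^sR\lesssim1$, and
\[
1\lesssim\min\left\{\frac{NR^2}{\sqrt k},\ \varepsilon S(R)\right\}\le1.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{pf:balance}.
\end{proof}

The upper bound uses that both entries of this minimum are at least a constant. The lower bound uses that one of them is at most one.

\section{Upper Bounds}\label{sec:ub}

\subsection{A Split Statistic with Bounded Sensitivity}

Let $N\ge2$ and $n:=\lfloor N/2\rfloor$. For each cell, form two count differences,
\[
D_j:=\sum_{i=1}^{n}\bigl(\one\{X_i\in C_j\}-\one\{Y_i\in C_j\}\bigr),\qquad
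D_j':=\sum_{i=n+1}^{2n}\bigl(\one\{X_i\in C_j\}-\one\{Y_i\in C_j\}\bigr).
\]
Our statistic is
\[
T:=\sum_{j=1}^kK(D_j,D_j'),\qquad
K(x,y):=\frac{|x+y|-|x-y|}{2}=\sgn(xy)\,\bigl(|x|\wedge|y|\bigr).
\]
A cell thus contributes positively when the two halves of the data agree on which sample is more frequent in it. The separation visible on the grid is
\[
\tau:=\sum_{j=1}^k\left|\int_{C_j}(f-g)\right|.
\]

\begin{proposition}[Sensitivity and moments]\label{prop:moments}
Let $f,g\in\cD_s^d(L)$.
\begin{enumerate}[(i)]
\item Replacing one record changes $T$ by at most $2$.
\item $\Var(T)\le8n\min\{1,2Ln/k\}$.
\item $\E T=0$ if $f=g$, and in general $\E T\gtrsim S(\tau)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{pf:moments}.
\end{proof}

\subsection{The Private Test and Its Rate}

Let $\zeta$ be independent of the data, with density $e^{-|x|}/2$. The test rejects when
\begin{equation}\label{eq:test}
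T+\frac2\varepsilon\,\zeta>\frac{\sigma}{\sqrt\gamma},
\qquad\text{where}\quad
\sigma^2:=8n\min\left\{1,\frac{2Ln}{k}\right\}+\frac8{\varepsilon^2}.
\end{equation}

\begin{theorem}[Upper bound]\label{thm:ub}
We have $r^*(N_X,N_Y,\varepsilon)\lesssim R$. For $N\ge2$, the test \eqref{eq:test} attains this bound.
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:ub}.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

\subsection{One Family of Alternatives}

Fix a nonzero $\varphi\in C_c^\infty((0,1)^d)$ with $\int\varphi=0$ and $|\varphi|\le1$. Let $\varphi_j(x):=\varphi(\kappa(x-z_j))$, where $z_j$ is the lower corner of $C_j$. Then $\varphi_j$ vanishes outside $C_j$, has integral zero, and satisfies $\|\varphi_j\|_2^2\le\|\varphi_j\|_1\le1/k$. For $\delta\in(0,1]$ and $\theta\in\{-1,1\}^k$, define the density
\[
f_\theta:=1+\delta\sum_{j=1}^k\theta_j\varphi_j .
\]
Write $\E_\theta$ for the average over uniformly random $\theta$. For measurable $\psi:\Omega^N\to[0,1]$, set
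\[
\Delta(\psi):=\E_\theta\int_{\Omega^N}\psi\,f_\theta^{\otimes N}-\int_{\Omega^N}\psi .
\]
When $\psi$ is a rejection probability, $\Delta(\psi)$ is the average power minus the size.

\subsection{Two Lower-Bound Mechanisms}

\begin{proposition}[Power against the hypercube]\label{prop:mixture}
Let $\psi:\Omega^N\to[0,1]$ be measurable.
\begin{enumerate}[(i)]
\item $\Delta(\psi)^2\le\exp\{N^2\delta^4/(2k)\}-1$.
\item If replacing one coordinate changes $\psi$ by at most $\varepsilon$, then $\Delta(\psi)\le\varepsilon S(\delta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{pf:mixture}.
\end{proof}

Part (i) is Ingster's bound. The idea behind part (ii) is that a new observation from the mixture looks uniform, except insofar as the earlier observations reveal the sign in its cell. That information is measured by the total variation distance between product laws at adjacent vertices. The three standard bounds on such a distance give the three entries of $S$.

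\begin{theorem}[Lower bound]\label{thm:lb}
We have $r^*(N_X,N_Y,\varepsilon)\gtrsim R$.
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:lb}.
\end{proof}

\section{Discussion}\label{sec:disc}

The proof covers all parameters of Theorem~\ref{thm:main}, including unequal sample sizes, $\varepsilon>1$, and error levels with $\gamma+\beta$ close to one. Its two main steps are not tied to the smooth model. The mean bound for $T$ holds for any two distributions on $k$ cells, and Proposition~\ref{prop:mixture}(ii) uses privacy only through bounded differences of the rejection probability.

The threshold in \eqref{eq:test} is explicit, but it is conservative and depends on $L$. This suffices for the minimax theorem. \citet{Kim26} proves further results that we do not revisit, namely distribution-free permutation calibration, a Rao--Blackwellized implementation, and adaptation to unknown smoothness.

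\appendix
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{S.\arabic{theorem}}
\renewcommand{\theHtheorem}{S.\arabic{theorem}}

\section{Auxiliary Lemmas}

\subsection{Probabilistic Tools}

\begin{lemma}[Standard facts]\label{lem:tools}
\leavevmode
\begin{enumerate}[(a)]
\item \emph{Laplace mechanism} \citep{DMNS06}. If replacing one record changes a statistic by at most $b$, then any decision based on the statistic plus $(b/\varepsilon)\zeta$ is $\varepsilon$-DP.
\item \emph{Efron--Stein inequality} \citep[Theorem~3.1]{BLM13}. If $Z$ is a bounded function of independent variables and $Z^{(i)}$ is its value after the $i$th variable is resampled, then $\Var(Z)\le\frac12\sum_i\E(Z-Z^{(i)})^2$.
\item \emph{Distances between products} \citep[see][Section~2.4]{Tsy09}. For densities $u$ and $v$,
\[
\TV(u^{\otimes i},v^{\otimes i})\le\min\bigl\{1,\ i\,\TV(u,v),\ \sqrt i\,H(u,v)\bigr\}.
\]
\end{enumerate}
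\end{lemma}

Part (c) combines $\TV\le H$ with the subadditivity of $\TV$ and $H^2$ over products.

\subsection{Deterministic Approximation}

\begin{lemma}[Binning]\label{lem:bin}
For $f,g\in\cD_s^d(L)$, we have $\|f-g\|_1\lesssim\tau+m^{-s}$.
\end{lemma}

\begin{proof}
Cut $\Omega$ into $(q+1)^d$ equal subcubes $B$, and put $|u|_*:=\sum_B|\int_Bu|$. This is a norm on polynomials $P$ of degree at most $q$. Indeed, if $|P|_*=0$, then the primitive $\int_0^{x_1}\cdots\int_0^{x_d}P$ vanishes on the grid $\{0,\frac1{q+1},\dots,1\}^d$. It has degree at most $q+1$ in each variable, so it is zero, and hence $P=0$.

By equivalence of norms, $\|P\|_1\le A|P|_*$ for some $A=A(d,q)$. Since $|\cdot|_*\le\|\cdot\|_1\le\|\cdot\|_\infty$, every bounded $u$ and every such $P$ satisfy
\[
\|u\|_1\le A|u|_*+(A+1)\|u-P\|_\infty .
\]
Now cut $\Omega$ into $m^d$ blocks $z+m^{-1}\Omega$, each made of $(q+1)^d$ cells. Apply the display to $u(x):=(f-g)(z+x/m)$ and its degree-$q$ Taylor polynomial $P$ at the origin. Taylor's theorem gives $\|u-P\|_\infty\lesssim m^{-s}$. The averages of $\|u\|_1$ and $|u|_*$ over the blocks are $\|f-g\|_1$ and $\tau$, which proves the claim.
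\end{proof}

\subsection{The Mean in One Cell}

\begin{lemma}[Third-moment bound]\label{lem:walk}
Let $D=\xi_1+\dots+\xi_n$, where the $\xi_i$ are i.i.d.\ with values in $\{-1,0,1\}$, and let $D'$ be an independent copy of $D$. Put $\mu:=n\E\xi_1$, $\lambda:=n\E\xi_1^2$ and $w:=(1+3\lambda+\mu^2)^{1/2}$. Then
\[
\E K(D,D')\ge\frac{4\mu^2}{9w},
\]
and $\E K(D,D')=0$ if $\mu=0$.
\end{lemma}

\begin{proof}
Let $e_t(x):=\sgn(x)\one\{|x|>t\}$ and $a(t):=\E e_t(D)=\Pbb(D>t)-\Pbb(D<-t)$. The integrals of $e_t(x)e_t(y)$, $e_t(x)$ and $3t^2e_t(x)$ over $t>0$ are $K(x,y)$, $x$ and $x^3$. Taking expectations,
\[
\E K(D,D')=\int_0^\infty a(t)^2\,dt,\qquad
\mu=\int_0^\infty a(t)\,dt,\qquad
\E D^3=\int_0^\infty3t^2a(t)\,dt .
\]
If $\mu=0$, then $D$ is symmetric and $a\equiv0$. Otherwise, since $K(-x,-y)=K(x,y)$, we may assume $\mu>0$, that is, $\Pbb(\xi_1=1)>\Pbb(\xi_1=-1)$. Any sequence of steps with positive sum is then at least as likely as its negative. Hence $a\ge0$.

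Because $\xi_1^3=\xi_1$,
\[
\E D^3=n\,\E\xi_1+3n(n-1)\,\E\xi_1^2\,\E\xi_1+n(n-1)(n-2)(\E\xi_1)^3\le\mu w^2 .
\]
Therefore $\int_w^\infty a\le\E D^3/(3w^2)\le\mu/3$, and so $\int_0^wa\ge2\mu/3$. The Cauchy--Schwarz inequality gives $\int_0^wa^2\ge4\mu^2/(9w)$.
\end{proof}

\section{Proofs of Main Results}

\subsection{Proof of Lemma~\ref{lem:balance}}\label{pf:balance}

Each of $N$, $N\sqrt\varepsilon$, $N^{3/2}\varepsilon$ and $N\varepsilon$ is at least one, so $R\le1$. Hence
\[
R^{-1/s}\le m\le\kappa\le2(q+1)R^{-1/s}.
\]
This gives the claims about $m$ and $\kappa$, and shows that $k_0\le k\lesssim k_0$ for $k_0:=R^{-d/s}$. If $R_1,\dots,R_4$ denote the terms of \eqref{eq:R} in order, then
\[
\frac{NR^2}{\sqrt{k_0}}=\Bigl(\frac R{R_1}\Bigr)^{2+\frac d{2s}},\quad
\frac{\varepsilon N^2R^2}{k_0}=\Bigl(\frac R{R_2}\Bigr)^{2+\frac ds},\quad
\frac{\varepsilon N^{3/2}R^2}{\sqrt{k_0}}=\Bigl(\frac R{R_3}\Bigr)^{2+\frac d{2s}},\quad
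\varepsilon NR=\frac R{R_4}.
\]
The smallest of these four numbers equals one. Replacing $k_0$ by $k$ does not increase any of them, and decreases each by at most a constant factor. \qed

\subsection{Proof of Proposition~\ref{prop:moments}}\label{pf:moments}

Each pair $(D_j,D_j')$ has the form required in Lemma~\ref{lem:walk}, with $\xi_i=\one\{X_i\in C_j\}-\one\{Y_i\in C_j\}$. Its parameters $\mu_j,\lambda_j,w_j$ satisfy
\[
\mu_j=n\int_{C_j}(f-g),\qquad
\Pbb(D_j'\ne0)\le\lambda_j\le n\int_{C_j}(f+g)\le\frac{2Ln}k .
\]

\paragraph{Sensitivity and variance.}
The kernel $K$ is $1$-Lipschitz in each argument, and $K(x,0)=0$. Moving a record of the first half from cell $I$ to cell $J$ therefore changes $T$ by at most
\[
\one\{D_I'\ne0\}+\one\{D_J'\ne0\}.
\]
The second half is symmetric, so (i) follows. When the record is resampled, $(I,J)$ is independent of the second half. The expected squared change is thus at most $4\max_j\Pbb(D_j'\ne0)\le4\min\{1,2Ln/k\}$. Summing over the $4n$ records in Lemma~\ref{lem:tools}(b) proves (ii).

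\paragraph{Mean.}
If $f=g$, then every $\mu_j$ is zero and $\E T=0$ by Lemma~\ref{lem:walk}. In general, $\sum_j|\mu_j|=n\tau$ and $\sum_j\lambda_j\le2n$. Since $w_j\le1+\sqrt{3\lambda_j}+|\mu_j|$, we get $\sum_jw_j\le k+\sqrt{6nk}+n\tau$. Lemma~\ref{lem:walk} and the Cauchy--Schwarz inequality now give
\[
\E T\ge\frac49\sum_{j=1}^k\frac{\mu_j^2}{w_j}
\ge\frac49\cdot\frac{(n\tau)^2}{k+\sqrt{6nk}+n\tau}
\gtrsim S(\tau),
\]
where the last step uses $n\asymp N$. This proves (iii). \qed

\subsection{Proof of Theorem~\ref{thm:ub}}\label{pf:ub}

If $N=1$, then $R=1$ and $r^*\le2$. Suppose that $N\ge2$. The test \eqref{eq:test} is $\varepsilon$-DP by Proposition~\ref{prop:moments}(i) and Lemma~\ref{lem:tools}(a). Since $\Var(\zeta)=2$, the noisy statistic has mean $\E T$ and variance at most $\sigma^2$. By Chebyshev's inequality, the type~I error is at most $\gamma$, and the type~II error is at most $\beta$ whenever
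\begin{equation}\label{eq:power}
\E T\ge(\gamma^{-1/2}+\beta^{-1/2})\,\sigma .
\end{equation}
Lemma~\ref{lem:balance} gives $S(R)\gtrsim1/\varepsilon$ and $NR^2\gtrsim\sqrt k\ge1$. The latter implies
\[
NR\gtrsim\sqrt N,\qquad
\frac{N^2R^2}{k}\gtrsim\frac N{\sqrt k},\qquad
\frac{N^{3/2}R^2}{\sqrt k}\gtrsim\sqrt N .
\]
Consequently
\[
\sigma\lesssim\min\{\sqrt N,\ N/\sqrt k\}+1/\varepsilon\lesssim S(R).
\]
Let $t\ge1$ be a constant. By Lemma~\ref{lem:bin} and $m^{-s}\le R$, there is a constant $C$ such that $\|f-g\|_1\ge CR$ forces $\tau\ge tR$. In that case $\E T\gtrsim S(tR)\ge tS(R)\gtrsim t\sigma$, with implied constants independent of $t$. For $t$ large enough, \eqref{eq:power} holds, so $CR$ is feasible. \qed

\subsection{Proof of Proposition~\ref{prop:mixture}}\label{pf:mixture}

Let $Q_i:=\E_\theta f_\theta^{\otimes i}$, viewed as a function on $\Omega^N$ of the first $i$ coordinates. Then $Q_0=1$ and $\Delta(\psi)=\int\psi\,(Q_N-1)$.

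\paragraph{Part (i): the second moment.}
By Cauchy--Schwarz, $\Delta(\psi)^2\le\int Q_N^2-1$. Let $\theta'$ be an independent copy of $\theta$. Using $0\le\int f_\theta f_{\theta'}=1+\delta^2\sum_j\theta_j\theta_j'\|\varphi_j\|_2^2$, then $1+x\le e^x$ and $\cosh x\le e^{x^2/2}$, we obtain
\[
\int Q_N^2=\E_{\theta,\theta'}\Bigl(\int f_\theta f_{\theta'}\Bigr)^N
\le\prod_{j=1}^k\cosh\bigl(N\delta^2\|\varphi_j\|_2^2\bigr)
\le\exp\Bigl(\frac{N^2\delta^4}{2k}\Bigr).
\]

\paragraph{Part (ii), Step 1: replace one record at a time.}
For $0\le i<N$,
\[
Q_{i+1}-Q_i=\delta\sum_{j=1}^k\varphi_j(x_{i+1})\,M_{ij}(x_1,\dots,x_i),
\qquad M_{ij}:=\E_\theta\bigl[\theta_jf_\theta^{\otimes i}\bigr].
\]
As a function of $x_{i+1}$ alone, $\psi$ takes values in an interval of length $\varepsilon$. Since $\int\varphi_j=0$, we may subtract the midpoint of that interval, which gives $|\int\psi\,\varphi_j(x_{i+1})\,dx_{i+1}|\le\varepsilon/(2k)$. Integrating out the other coordinates and summing over $i$,
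\begin{equation}\label{eq:hybrid}
\Delta(\psi)=\sum_{i=0}^{N-1}\int\psi\,(Q_{i+1}-Q_i)
\le\frac{\varepsilon\delta}{2k}\sum_{i=0}^{N-1}\sum_{j=1}^k\|M_{ij}\|_1 .
\end{equation}

\paragraph{Part (ii), Step 2: compare adjacent vertices.}
Let $\theta^j$ be $\theta$ with its $j$th sign reversed. Since $\theta^j$ is also uniform,
\[
M_{ij}=\tfrac12\,\E_\theta\bigl[\theta_j\bigl(f_\theta^{\otimes i}-f_{\theta^j}^{\otimes i}\bigr)\bigr],
\qquad\text{so}\qquad
\|M_{ij}\|_1\le\E_\theta\TV\bigl(f_\theta^{\otimes i},f_{\theta^j}^{\otimes i}\bigr).
\]
The densities $f_\theta$ and $f_{\theta^j}$ differ only on $C_j$, where they equal $1\pm\delta\varphi_j$. Therefore
\[
\TV(f_\theta,f_{\theta^j})=\delta\|\varphi_j\|_1\le\frac\delta k,\qquad
H^2(f_\theta,f_{\theta^j})=2\int_{C_j}\Bigl(1-\sqrt{1-\delta^2\varphi_j^2}\Bigr)\le\frac{2\delta^2}k .
\]
Inserting Lemma~\ref{lem:tools}(c) into \eqref{eq:hybrid} yields
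\[
\Delta(\psi)\le\frac{\varepsilon N\delta}2\min\left\{1,\ \frac{N\delta}k,\ \delta\sqrt{\frac{2N}k}\right\}\le\varepsilon S(\delta). \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:lb}}\label{pf:lb}

Take $\delta:=cR$, where $0<c<1-\gamma-\beta$ is a small constant. Then $\delta\le1$, so each $f_\theta$ is a density.

\paragraph{Step 1: the alternatives are admissible.}
The function $u:=\sum_j\theta_j\varphi_j$ is smooth, and $\|\partial^\alpha u\|_\infty\lesssim\kappa^{|\alpha|}$ for $|\alpha|\le q+1$ because the supports are disjoint. For $|\alpha|=q$, the mean value theorem then gives
\[
|\partial^\alpha u(x)-\partial^\alpha u(y)|\lesssim\kappa^q\min\{1,\kappa\|x-y\|_2\}\le\kappa^s\|x-y\|_2^{s-q}.
\]
Since $\delta\kappa^s\lesssim c$ by Lemma~\ref{lem:balance}, a small enough $c$ ensures $\delta u\in\cH_s^d(L-1)$. Thus $f_\theta\in\cD_s^d(L)$, and $\|f_\theta-1\|_1=c\|\varphi\|_1R$ for every $\theta$.

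\paragraph{Step 2: no private test detects them all.}
By symmetry, assume $N=N_X$. Take any $\varepsilon$-DP test of level $\gamma$. Let $\psi(x)$ be its rejection probability when the first sample is $x$, averaged over a second sample drawn from $g\equiv1$. Then $\int\psi\le\gamma$. If $x$ and $x'$ differ in one record, privacy gives $\psi(x')\ge e^{-\varepsilon}\psi(x)$, so $\psi(x)-\psi(x')\le1-e^{-\varepsilon}\le\varepsilon$.

By Lemma~\ref{lem:balance}, either $NR^2\le\sqrt k$ or $\varepsilon S(R)\le1$. In the first case, Proposition~\ref{prop:mixture}(i) gives $\Delta(\psi)^2\le e^{c^4/2}-1\le c^2$. In the second, Proposition~\ref{prop:mixture}(ii) gives $\Delta(\psi)\le\varepsilon S(cR)\le c\,\varepsilon S(R)\le c$.

In both cases the average power over the pairs $(f_\theta,1)$ is at most $\gamma+c<1-\beta$, so the type~II error exceeds $\beta$ at one of them. Hence no $r\le c\|\varphi\|_1R$ is feasible. Together with Theorem~\ref{thm:ub}, this proves Theorem~\ref{thm:main}. \qed

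\end{document}
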